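\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of boundary H\"older gradient estimates]{A short proof of the boundary
H\"older gradient estimates for the linearized Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of the boundary H\"older gradient estimates of Le and Savin
for the linearized Monge-Amp\`ere equation with $L^p$ right hand side, $p>n$, and $C^{1,\gamma}$
boundary values. Each step of the iteration consists of the interior Harnack inequality followed
by a comparison with one explicit barrier. No earlier boundary estimate for the linearized
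equation is used, and quadratic separation is needed at a single boundary point.
\end{abstract}
\maketitle

\section{Statement of the main result}

In this note, we prove the boundary H\"older gradient estimates of Le and Savin \cite{LS2}
directly from the interior theory of the linearized Monge-Amp\`ere equation and the geometry of
the sections at one boundary point. We begin with the hypotheses.

Let $\Omega\subset\R^n$, $n\ge2$, be an open convex set such that, for some small $\rho>0$,
\begin{equation}\label{dom}
B_\rho(\rho e_n)\subset\Omega\subset\{x_n\ge0\}\cap B_{1/\rho}.
\end{equation}
The potential $\phi\in C(\overline\Omega)\cap C^2(\Omega)$ is convex, with
\begin{equation}\label{MA}
0<\lambda\le\det D^2\phi\le\Lambda\quad\text{in }\Omega,
\end{equation}
and it separates quadratically from its tangent plane at the origin:
\begin{equation}\label{sep}
\rho|x|^2\le\phi(x)-\phi(0)-\nabla\phi(0)\cdot x\le\rho^{-1}|x|^2\quad\text{for all }x\in\p\Omega.
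\end{equation}
As in \cite{LS1}, $\nabla\phi(0)$ is the slope of a supporting plane at $0$ such that
$\nabla\phi(0)+\e e_n$ is not such a slope for any $\e>0$. We write
$$\Phi=(\det D^2\phi)(D^2\phi)^{-1},\qquad L=\Phi^{ij}\p_{ij}.$$
Solutions of $Lu=f$ are understood to be in $W^{2,n}_{\rm loc}$. The sections of $\phi$ are the sets
$$S_\phi(y,h)=\{x\in\overline\Omega:\ \phi(x)<\phi(y)+\nabla\phi(y)\cdot(x-y)+h\},
\qquad S_h=S_\phi(0,h).$$

\begin{theorem}\label{main}
Assume \eqref{dom}--\eqref{sep}. There are $\alpha_0\in(0,1)$ and $\theta_0>0$, depending only on
$n,\rho,\lambda,\Lambda$, with the following property. Let $n<p\le\infty$, $0<\gamma\le1$ and
$$\alpha=\min\Big\{1-\frac np,\ \gamma,\ \alpha_0\Big\}.$$
Suppose that $u\in C(B_\rho\cap\overline\Omega)$ is bounded and solves
$$Lu=f\quad\text{in }B_\rho\cap\Omega,\qquad u=\varphi\quad\text{on }B_\rho\cap\p\Omega,$$
with $f\in L^p(B_\rho\cap\Omega)$ and $\varphi\in C^{1,\gamma}(B_\rho\cap\p\Omega)$, and put
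$$N=\|u\|_{L^\infty(B_\rho\cap\Omega)}+\|f\|_{L^p(B_\rho\cap\Omega)}
+\|\varphi\|_{C^{1,\gamma}(B_\rho\cap\p\Omega)}.$$
Then $u$ is differentiable at $0$, $|\nabla u(0)|\le CN$, and
$$\|u-u(0)-\nabla u(0)\cdot x\|_{L^\infty(S_\theta)}\le CN(\theta^{1/2})^{1+\alpha}
\quad\text{for all }\theta\le\theta_0,$$
where $C$ depends only on $n,\rho,\lambda,\Lambda,p,\gamma$.
\end{theorem}

The hypothesis on $\varphi$ enters only through its Taylor expansion at $0$: there is an affine
function $\ell$ such that
\begin{equation}\label{taylor}
|\ell(0)|+|\nabla\ell|\le C(n,\rho)N,\qquad
|\varphi-\ell|\le C(n,\rho)N|x|^{1+\gamma}\quad\text{on }B_\rho\cap\p\Omega.
\end{equation}

Theorem \ref{main} is due to Le and Savin \cite[Theorem 1.1]{LS2}, who require an interior ball
and quadratic separation at every point of $B_\rho\cap\p\Omega$. It is the affine invariant form
of estimates of Krylov \cite{K} and Ural'tseva \cite{U}. Their proof has two stages. In
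\cite{LS1}, they treat bounded $f$ and $\varphi=0$ by controlling the oscillation of
$u/{\rm dist}(\cdot,\p\Omega)$. For this they show that the hypotheses at nearby boundary points
survive rescaling, compare the distance functions before and after rescaling, and place sub- and
supersolutions at each of these points. In \cite{LS2}, they reach the general case by
perturbation, solving an auxiliary Dirichlet problem at every scale. Le and Nguyen \cite{LN}
use the same scheme for less integrable $f$. The proof below replaces both stages.

\begin{remark}
In \cite{LS2}, the exponent $\min\{1-n/p,\gamma\}$ is attained when it is less than the exponent
$\alpha_0$ of the estimate for bounded $f$ and $\varphi=0$. That exponent is not explicit: it is
only asserted to exist and to depend on $n,\rho,\lambda,\Lambda$. The case $p=\infty$,
$\varphi=0$, $\gamma=1$ of Theorem \ref{main} is this estimate with our $\alpha_0$. Thus
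$\alpha_0$ has the same meaning here as there.
\end{remark}

\begin{remark}
When $\det D^2\phi$ is continuous and the hypotheses hold on all of $\p\Omega$, global
$C^{1,\beta}$ estimates are deduced in \cite[Section 3]{LS2} from Theorem \ref{main} and the
interior estimates of Guti\'errez and Nguyen \cite{GN}. We do not repeat that deduction.
\end{remark}

We prove Theorem \ref{main} by iterating an inequality of the form
$$|u-bx_n|\le\omega\,(x_n+\kappa t)\quad\text{in a section of height comparable to }t^2,$$
with $\kappa$ small and fixed. The term $\kappa t$ absorbs $f$, $\varphi$ and the curvature of
$\p\Omega$ at once, so there is no need to look at other boundary points. To improve the
inequality we work in a thin slab $\{\phi<Mt^2,\ x_n<t\}$. The main observation is that the whole
top of this slab lies well inside one interior section. The Harnack inequality therefore gives a
gain on the top, and one barrier carries it down to the origin.

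Several ingredients are borrowed. Combining the Harnack inequality with a barrier is the
classical way to prove Krylov's estimate \cite[Theorem 9.31]{GT}. Trapping the solution between
two planes up to additive errors, controlled by the Aleksandrov-Bakelman-Pucci (ABP) estimate, is
the method of Li and Wang \cite{LW1,LW2} for uniformly elliptic equations. The supersolution
$\phi-q$ below, with $q$ quadratic, comes from \cite{LS1}, where interior sections tangent to the
boundary are also used.

The next section recalls the results that we quote and gives the proof of Theorem \ref{main}.

\section{Boundary H\"older gradient estimates}

Constants depending only on $n,\rho,\lambda,\Lambda$ are called universal, and are denoted by
$c,C$ unless we say otherwise. Subtracting an affine function, we take $\phi(0)=0$ and
$\nabla\phi(0)=0$, so that $\phi\ge0$ and $S_h=\{\phi<h\}$.

We quote three results. The first is Savin's Localization Theorem, which concerns $\phi$ alone.

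\begin{theorem}[\cite{S1,S2}]\label{loc}
Assume \eqref{dom}--\eqref{sep}. There is a universal $k>0$ such that for each $h<k$ we have
$$\overline\Omega\cap\{|A_hx|<kh^{1/2}\}\subset S_h\subset\{|A_hx|\le k^{-1}h^{1/2}\},$$
where $A_hx=x-\tau_hx_n$ for some $\tau_h\perp e_n$ with $|\tau_h|\le k^{-1}|\log h|$.
\end{theorem}

Note that $\det A_h=1$ and $A_hx\cdot e_n=x_n$. From now on all heights $h$ are below a small
universal constant. Then $S_h\subset B_\rho$ and $|S_h|\le Ch^{n/2}$, and for a universal $K\ge1$,
\begin{align}
x_n^2&\le K\phi\quad\text{in }\overline\Omega,
&|A_hx|^2&\le Kh\quad\text{in }\overline{S_h},\label{in}\\
x_n+|x|^2&\le K\phi\quad\text{on }\p\Omega,
&|A_hx|^2&\le K\phi\quad\text{on }\p\Omega\cap\overline{S_h}.\label{bd}
\end{align}
Indeed, \eqref{in} follows from the second inclusion in Theorem \ref{loc}: for the first
inequality let $h$ decrease to $\phi(x)$ if $\phi(x)<k$, and use $x_n\le1/\rho$ otherwise. On
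$\p\Omega$, \eqref{dom} and \eqref{sep} give $2\rho x_n\le|x|^2\le\phi/\rho$. If also $\phi\le h$,
then $|A_hx-x|\le Ch^{1/2}|\log h|\,|x|\le|x|$. This proves \eqref{bd}.

The second result is the ABP estimate \cite[Theorem 9.1]{GT}. In the coordinates $A_hx$, the set
$S_h$ has diameter at most $Ch^{1/2}$ and the coefficient matrix of $L$ has determinant at least
$\lambda^{n-1}$. Hence, if $V\subset S_h$ is open and
$w\in C(\overline V)\cap W^{2,n}_{\rm loc}(V)$ satisfies $Lw\ge-|g|$, then
\begin{equation}\label{abp}
\sup_Vw\le\sup_{\p V}w^++Ch^{1/2}\|g\|_{L^n(V)}.
\end{equation}

The third is the interior Harnack inequality of Caffarelli and Guti\'errez.

\begin{theorem}\label{har}
Let $Z=S_\phi(y,H)\Subset\Omega$ and $0<\beta<1$. If $w\ge0$ and $Lw=g$ in $Z$, then
$$\sup_{S_\phi(y,\beta H)}w\le C(n,\lambda,\Lambda,\beta)
\Big(\inf_{S_\phi(y,\beta H)}w+H^{1/2}\|g\|_{L^n(Z)}\Big).$$
\end{theorem}

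For $\beta=1/2$ see \cite[Theorem 5]{CG} when $g=0$, and \cite[Theorem 1.1]{Le} in general. We
recall how other values of $\beta$ follow. Caffarelli's strict convexity theorem \cite{C}, in its
uniform form for normalized sections \cite[Section 5.3]{G}, gives
$\sigma(n,\lambda,\Lambda,\beta)>0$ such that $S_\phi(x,\sigma H)\Subset Z$ for all
$x\in S_\phi(y,\beta H)$. Fix such an $x$, and let $\psi$ be $\phi$ minus its tangent plane at $y$.
Along $[y,x]$, $\psi$ increases by less than $H$. Cut this segment into $\lceil2/\sigma\rceil$
pieces $[x^i,x^{i+1}]$ on which $\psi$ increases by less than $\sigma H/2$. Since
$\nabla\psi(x^i)\cdot(x^{i+1}-x^i)\ge0$, we have $x^{i+1}\in S_\phi(x^i,\sigma H/2)$. The case
$\beta=1/2$ in the sections $S_\phi(x^i,\sigma H)$ then compares $w(x)$ and $w(y)$ in both
directions.

We now fix the universal constants
$$M=8(8K)^{n-1}(1+\Lambda),\qquad R=9KM^2,\qquad\mu=\frac M{16R}=\frac1{144KM},$$
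and we write $U_t=S_{Rt^2}$. The following lemma is the step that we iterate.

\begin{lemma}\label{key}
There are universal constants $\kappa\in(0,1/5]$ and $\e>0$ such that the following holds for all
$t$ below a universal constant. If $v\in C(U_t)\cap W^{2,n}_{\rm loc}(U_t\cap\Omega)$ satisfies
$$|v|\le x_n+\kappa t\ \text{ in }U_t,\qquad|v|\le\e t\ \text{ on }U_t\cap\p\Omega,\qquad
\|Lv\|_{L^n(U_t)}\le\e,$$
then, for $a=2\kappa$ or for $a=-2\kappa$,
$$|v-ax_n|\le\Big(1-\frac\kappa2\Big)(x_n+\kappa\mu t)\quad\text{in }U_{\mu t}.$$
\end{lemma}

\begin{proof}
Assume that $3KMt\le1$ and let $h=Mt^2$. Consider the slab and its top,
$$V=\{x\in\Omega:\ \phi<h,\ x_n<t\},\qquad T=\{x\in\overline\Omega:\ \phi\le h,\ x_n=t\}.$$
Both $\overline V$ and $T$ lie in $U_t$, because $M<R$.

\smallskip
\noindent{\bf Step 1: the gain on the top.} We show that, after possibly replacing $v$ by $-v$,
\begin{equation}\label{top}
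|v-2\kappa x_n|\le(1-\kappa)t\quad\text{on }T.
\end{equation}
We may assume that $T$ is not empty and that $v\ge0$ at some point of $T$. Let $s=3Mt$ and
$$Z=\{x\in\overline\Omega:\ sx_n-h-\phi>0\}.$$
On $T$ we have $sx_n-h-\phi\ge h$, while on $\p\Omega$ we have $sx_n\le\phi$ by \eqref{bd}. So
$T\subset Z\Subset\Omega$ and $Z=S_\phi(y,H)$, where $H$ is the maximum of $sx_n-h-\phi$ and $y$
is the point where it is attained. In $Z$, \eqref{in} gives $\phi<sx_n\le s(K\phi)^{1/2}$, hence
$$\phi<sx_n\le Ks^2=Rt^2.$$
Therefore $Z\subset U_t$ and $H\le Rt^2$. On $T$, $\phi$ exceeds its tangent plane at $y$ by at most
$H-h\le(1-M/R)H$. Thus
$$T\subset S_\phi(y,\beta H),\qquad\text{with the universal ratio }\beta=1-\frac M{2R}.$$

The function $w=v+x_n+\kappa t$ is nonnegative in $Z$, satisfies $Lw=Lv$, and is at least $t$ at
some point of $T$. By Theorem \ref{har},
$$t\le C_1\big(\min_Tw+\e t\big),$$
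where $C_1\ge1$ is universal and does not depend on $\kappa$ or $\e$. We choose $\kappa=1/(5C_1)$
and require $\e\le\kappa$. Then $w\ge4\kappa t$ on $T$, so that
$-t+3\kappa t\le v\le t+\kappa t$ on $T$. This is \eqref{top}.

\smallskip
\noindent{\bf Step 2: the barrier.} Let
$$q=\frac{|A_hx|^2}{16K}+\frac{Mx_n^2}{16},\qquad
W=\Big(1-\frac\kappa2\Big)x_n+4\kappa t\,\frac{\phi-q}h.$$
Since $\det D^2q\ge(8K)^{1-n}M/8\ge\Lambda$, the arithmetic-geometric mean inequality gives
$$Lq\ge n(\det\Phi\,\det D^2q)^{1/n}\ge n\det D^2\phi=L\phi,$$
so $LW\le0$. By \eqref{in} and \eqref{bd},
$$0\le q\le\frac h8\ \text{ in }\overline V,\qquad
q\le\frac{1+KMt}{16}\,\phi\le\phi\ \text{ on }\overline V\cap\p\Omega.$$
We compare $W$ with $|v-2\kappa x_n|$ on the three parts of $\p V$.
\begin{itemize}
\item On $T$, we have $W\ge(1-\kappa/2)t-\kappa t/2\ge|v-2\kappa x_n|$, by \eqref{top}.
\item Where $\phi=h$, we have
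$W\ge x_n-\kappa t/2+7\kappa t/2=x_n+3\kappa t\ge|v-2\kappa x_n|$.
\item On $\p\Omega$, we have $W\ge(1-\kappa/2)x_n\ge2\kappa x_n\ge|v-2\kappa x_n|-\e t$.
\end{itemize}
Applying \eqref{abp} to $\pm(v-2\kappa x_n)-W$, we obtain
$$|v-2\kappa x_n|\le W+C_2\e t\quad\text{in }\overline V,$$
with $C_2\ge1$ universal. We choose $\e=\kappa\mu/(4C_2)$.

In $U_{\mu t}$ we have $\phi<R\mu^2t^2=\mu h/16$, and so $x_n<t$ by \eqref{in}. Hence
$U_{\mu t}\subset\overline V$, and in this set
$$|v-2\kappa x_n|\le\Big(1-\frac\kappa2\Big)x_n+\frac{\kappa\mu t}4+\frac{\kappa\mu t}4
\le\Big(1-\frac\kappa2\Big)(x_n+\kappa\mu t).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\alpha_0$ by $\mu^{\alpha_0}=1-\kappa/2$. Since $\mu<1/4$, we have $0<\alpha_0<1/2$. Let
$t_0\le1$ and $\delta\le\kappa t_0$ be small universal constants, chosen below, and let
$t_j=\mu^jt_0$. Subtracting the function $\ell$ of \eqref{taylor} and dividing by $CN/\delta$, we
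reduce to the case
$$\|u\|_{L^\infty(B_\rho\cap\Omega)}+\|f\|_{L^p(B_\rho\cap\Omega)}\le\delta,\qquad
|u|\le\delta|x|^{1+\gamma}\ \text{ on }B_\rho\cap\p\Omega.$$

\noindent{\bf Claim.} There are numbers $b_j$, with $b_0=0$ and
$|b_{j+1}-b_j|=2\kappa\mu^{j\alpha}$, such that
\begin{equation}\label{ind}
|u-b_jx_n|\le\mu^{j\alpha}(x_n+\kappa t_j)\quad\text{in }U_{t_j}.
\end{equation}

For $j=0$ this holds because $\delta\le\kappa t_0$. Suppose that $b_0,\dots,b_j$ have been found,
and let $v=\mu^{-j\alpha}(u-b_jx_n)$. Then $|v|\le x_n+\kappa t_j$ in $U_{t_j}$. By H\"older's
inequality and $\alpha\le1-n/p$,
$$\|Lv\|_{L^n(U_{t_j})}\le\mu^{-j\alpha}\delta\,|U_{t_j}|^{\frac1n-\frac1p}
\le C\delta\mu^{-j\alpha}t_j^{1-n/p}\le C\delta.$$
On $U_{t_j}\cap\p\Omega$ we have $x_n+|x|^2\le KRt_j^2$ by \eqref{bd}. Using $|b_j|\le j$,
$\alpha\le\gamma$ and $j\mu^{j(1-\alpha)}\le j2^{-j}\le1$, we find there
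$$|v|\le C\mu^{-j\alpha}\big(\delta t_j^{1+\gamma}+jt_j^2\big)\le C(\delta+t_0)t_j.$$
We fix $t_0$, and then $\delta$, so small that Lemma \ref{key} applies to $v$ with $t=t_j$. As
$1-\kappa/2\le\mu^\alpha$, its conclusion gives \eqref{ind} for $j+1$, with
$b_{j+1}=b_j+a\mu^{j\alpha}$. The claim is proved.

From here on, $C$ may also depend on $\alpha$. The sequence $b_j$ has a limit $b$, with
$|b-b_j|\le C\mu^{j\alpha}$, and in particular $|b|\le C$. Since $x_n\le Ct_j$ in $U_{t_j}$ by
\eqref{in}, we get from \eqref{ind}
$$|u-bx_n|\le C\mu^{j\alpha}t_j\le Ct_j^{1+\alpha}\quad\text{in }U_{t_j}.$$
Given $\theta\le\theta_0:=Rt_0^2$, choose $j$ with $Rt_{j+1}^2<\theta\le Rt_j^2$. Then
$$|u-bx_n|\le C(\theta^{1/2})^{1+\alpha}\quad\text{in }S_\theta.$$
Finally, by Theorem \ref{loc}, $S_\theta$ contains
$\overline\Omega\cap B_{c\theta^{1/2}/|\log\theta|}$. Hence $u-bx_n=o(|x|)$, so $u$ is
differentiable at $0$ with $\nabla u(0)=be_n$. Undoing the normalization gives the theorem.
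\end{proof}

\end{document}
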